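# A short proof of constant insertion time for random walk cuckoo hashing, with exponential tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell and Frieze proved that random walk insertion in $d$-ary cuckoo hashing takes $O(1)$ expected time, with superpolynomially decaying tails, for every $d\ge3$ and every load below the threshold. We give a short, self-contained proof based on Hall's theorem and an encoding argument. It uses nothing about the threshold except its definition. It also gives exponential tails, which Bell and Frieze conjectured.

## 1. Introduction

### The model

There are $m$ slots. Each key $x$ has $d\ge 3$ hash values $h_1(x),\dots,h_d(x)$, and all hash values are independent uniformly random slots. They define a bipartite multigraph in which the edge $(x,i)$ joins $x$ to $h_i(x)$. Write $N(S)$ for the set of slots adjacent to a set $S$ of keys. A *table* is a matching in this graph, and it *stores* the matched keys.

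To be inserted, a new key picks one of its $d$ edges uniformly and moves along it into a slot. The previous occupant, if there is one, is evicted, picks an edge, and moves in turn. This continues until a key enters an empty slot. There are two standard rules for an evicted key:

* Under the *non-backtracking rule*, it picks uniformly among its $d-1$ edges other than the one by which it was stored.
* Under the *backtracking rule*, it picks uniformly among all its $d$ edges.

The insertion time $T$ is the number of evictions.

Throughout, "whp" means with probability $1-o(1)$ as $m\to\infty$, and logarithms are natural. The *load threshold* $c_d^*<1$ was determined in [2, 5, 8]. We need only its defining property: for each fixed $c'<c_d^*$, whp some table stores all of $\lfloor c'm\rfloor$ given keys.

### Previous results

Cuckoo hashing is due to Pagh and Rodler [13]. Fotakis, Pagh, Sanders and Spirakis [4] introduced the $d$-ary version and random walk insertion.

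Frieze, Melsted and Mitzenmacher [9] proved a polylogarithmic insertion bound for $d\ge8$ and loads somewhat below the threshold. Fountoulakis, Panagiotou and Steger [6] extended it to all $d\ge3$ and all loads $c<c_d^*$. Constant bounds were proved by Frieze and Johansson [7] for $d$ large in terms of $c$, and by Walzer [14] below the peeling threshold.

Bell and Frieze [1, Theorem 1.1] settled the general case. For all $d\ge 3$ and $c<c_d^*$, they showed that whp $\mathbb E\,T=O(1)$ and $\Pr(T>\ell)=O(\ell^{-b})$ for every fixed $b$. They conjectured an exponential tail [1, Conjecture 9.2]. To our knowledge, theirs is the only previous proof. Later work such as [10, 11] analyses different algorithms.

### What is new

**Theorem.** *Fix $d\ge3$ and $0<c<c_d^*$. There are constants $C,\theta>0$, depending only on $c$ and $d$, such that the following holds whp over the hash values of a set $X$ of $n\le cm$ keys. For every table storing any subset of $X$, and under either rule, the insertion of a new key $x^*\notin X$ satisfies*
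$$\Pr(T>\ell)\le Ce^{-\theta\ell}\qquad\text{for all }\ell\ge0 .$$
*The probability is over the hash values of $x^*$ and the choices of the walk. In particular $\mathbb E\,T=O(1)$.*

This contains both parts of the Bell–Frieze theorem and proves their conjecture. Section 5 deduces that building the whole table takes $O(n)$ expected time, and that whp every insertion takes $O(\log n)$ time.

The proof in [1] uses a hierarchy of bad sets, four successive bootstrapping lemmas, and two estimates for backward neighbourhoods. It also imports the density theorem and the polylogarithmic insertion bound of [6]. Our proof has one bad set, no bootstrapping, and imports neither result.

The idea is as follows. All slots outside a small set $B$ are close to an empty slot, so a long walk spends nearly all its time in $B$. Since $B$ expands, Hall's theorem lets us mark at most one edge at each slot so that a walk in $B$ nearly always uses marked edges. Such a walk can be retraced from its endpoint with few hints, so there are at most $m(3/2)^t$ of them of length $t$. Each has probability at most $2^{-t}/m$.

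Several ingredients are borrowed. Lemma 1(a) is a standard expansion estimate (compare [6]), and the set $B$ comes from [4, 6]. As in [1], we first freeze the table and then use a worst-case bound for walks that meet themselves. The principle that expansion makes a walk gain entropy appears in [3]. Our uses of unicyclic neighbourhoods and of the covering tree are standard; see [12].

Besides Hall's theorem and the inequalities of Markov, Chebyshev and Jensen, we use three textbook facts.

* **Azuma.** A sum of $t$ martingale differences, each in $[-1,1]$, exceeds $u>0$ with probability at most $e^{-u^2/2t}$.
* **Efron–Stein.** If $Y$ is a function of independent variables and $Y^{(j)}$ is its value after resampling the $j$th, then $\operatorname{Var}Y\le\frac12\sum_j\mathbb E(Y-Y^{(j)})^2$.
* For real $0<u\le q$ and integer $q$, we have $\sum_{j\le u}\binom qj\le(eq/u)^u$.

## 2. The random graph

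We assume throughout that $m$ is large. Put
$$k=d-1\ge2,\qquad K=5d,\qquad D=ed2^d,\qquad R=\Big\lfloor\frac{\log m}{6\log D}\Big\rfloor .$$
Fix $\eta=1/r$, where $r$ is an integer so large that
$$\big(eK/(12\eta)\big)^{12\eta}\le 3/2. \tag{1}$$

A *chain* of length $t$ is a walk $y_0,x_1,y_1,\dots,x_t,y_t$ in the graph of $X$ with distinct keys $x_i$ and distinct edges. It is *closed* if $y_t\in\{y_0,\dots,y_{t-1}\}$. A slot $y_0$ is *$t$-crowded* if it starts a chain of length $t$ for which more than $Kt$ edges meet $\{y_1,\dots,y_t\}$.

**Lemma 1.** *There are constants $\alpha,\delta>0$ such that whp the following hold, where $S$ ranges over subsets of $X$.*

* **(a)** *$|N(S)|\ge(k-\eta)|S|$ if $|S|\le\alpha m$, and $|N(S)|\ge k|S|$ if $|S|\le3R$.*
* **(b)** *$|N(S)|\ge|S|+\delta m$ if $|S|\ge\alpha m$.*
* **(c)** *At most $\sqrt m$ slots start a closed chain of length at most $R$.*
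* **(d)** *For every $t\ge1$, at most $me^{-t}$ slots are $t$-crowded.*

*Proof.* (a) Define $\alpha$ by $D(d\alpha)^\eta=1/2$. Reveal the $ds$ hash values of a set $S$ of size $s\le\alpha m$ one at a time. If $|N(S)|\le ks-j$, then at least $s+j$ of them repeat an earlier value. So the probability that such a set exists is at most
$$\binom ns2^{ds}(ds/m)^{s+j}\le D^s(ds/m)^j .$$
For $j=\eta s$ this is at most $2^{-s}$, and it tends to $0$ for each fixed $s\ge1$. Its sum over $s$ is therefore $o(1)$. For $j=1$, its sum over $s\le3R$ is $O(R^2m^{-1/2})=o(1)$.

(b) Let $c'=(c+c_d^*)/2$ and $\delta=(c'-c)\alpha^d/2$. If $S$ violates (b), choose a set of slots $Z\supseteq N(S)$ with $\alpha m\le|Z|<|S|+\delta m$. Add fresh keys until there are $\lfloor c'm\rfloor$ keys in all. Each fresh key independently has all its hash values in $Z$ with probability at least $\alpha^d$. So with probability at least $1/2$, at least $\delta m$ of them do.

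In that case more than $|Z|$ keys are confined to $Z$, and no table stores all the keys. That event has probability $o(1)$ because $c'<c_d^*$. Hence (b) fails with probability $o(1)$.

(c) From a given $y_0$ there are at most $(mnd^2)^t$ potential chains of length $t$, each present with probability $m^{-2t}$. So the expected number of chains from $y_0$ is at most $d^{2t}$, and the expected number of closed ones is at most $td^{2t}/m$. Summing over $y_0$ and $t\le R$ gives at most $R^2d^{2R}\le R^2m^{1/6}$. Apply Markov's inequality.

(d) Given that a potential chain is present, the number $Q$ of edges meeting $\{y_1,\dots,y_t\}$ is stochastically at most $2t+\mathrm{Bin}(dn,t/m)$. Hence $\mathbb E\,e^Q\le e^{(2+2d)t}$. A given slot is therefore $t$-crowded with probability at most
$$d^{2t}e^{(2+2d-K)t}\le e^{-2t}.$$
The number $Y_t$ of $t$-crowded slots thus satisfies $\Pr(Y_t>me^{-t})\le e^{-t}$. These bounds are summable, so it suffices to show that this probability is $o(1)$ for each fixed $t$.

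Resampling one hash value of a key $x$ can affect only slots within distance $2t+1$ of $x$ in the old or the new graph. There are $(\log m)^{O(t)}$ such slots, unless one of the two graphs has a degree of at least $u=\lceil\log m\rceil$. That exception has probability at most $2m(ed/u)^u=o(m^{-2})$. By Efron–Stein, $\operatorname{Var}Y_t\le m(\log m)^{O(t)}=o(m^2)$, and Chebyshev's inequality finishes the proof. ∎

Call $X$ *good* if (a)–(d) hold. Subsets of good sets are good. We prove the tail bound for every good $X$, so from now on the hash values of $X$ are fixed.

## 3. The walk on a frozen table

Fix a table storing a subset of $X$. Define a digraph $\Gamma$ on the slots, with loops and parallel arcs allowed. If a slot $y$ stores the key $x$, each of the $k$ non-matching edges $(x,i)$ gives an arc from $y$ to $h_i(x)$. Walks in $\Gamma$ are counted as sequences of arcs.

The *frozen walk* $y_0,y_1,\dots$ follows a uniformly random outgoing arc at each step. It stops at the first time $\tau$ at which $y_\tau$ is empty or repeats an earlier slot. Up to time $\tau$, this is exactly the sequence of slots entered by a non-backtracking insertion that starts at $y_0$, since a slot keeps its occupant until it is first entered.

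**Proposition 2.** *There are constants $A,\gamma>0$, independent of the table, such that for uniformly random $y_0$,*
$$\Pr(\tau>t)\le Ae^{-\gamma t}\qquad\text{for all }t\ge0 .$$

*Proof.* By enlarging $A$, we may assume $t\ge 1/\eta$.

**Step 1: a long walk stays mostly in a small set.** Let $B_j$ be the set of slots with no path of length at most $j$ in $\Gamma$ to an empty slot. The keys stored in $B_{j+1}$ have all their neighbours in $B_j$. By (b), $|B_j|\ge|B_{j+1}|+\delta m$ whenever $|B_{j+1}|\ge\alpha m$. Hence, for $M=\lceil1/\delta\rceil$, the set $B=B_M$ has fewer than $\alpha m$ slots.

Whenever the walk is outside $B$, it stops within $M$ steps with conditional probability at least $k^{-M}$. Start a trial at each time $i<\tau$ such that $y_i\notin B$ and no trial started at the previous $M-1$ times. Each trial is the last with conditional probability at least $k^{-M}$.

Let $E_1$ be the event that $\tau>t$ and more than $\eta t$ of $y_0,\dots,y_{t-1}$ lie outside $B$. This requires at least $\eta t/M$ trials, so
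$$\Pr(E_1)\le(1-k^{-M})^{\eta t/M-1}.$$

**Step 2: in that set, the walk mostly uses marked edges.** Take $kr-1$ copies of each key stored in $B$ and $r$ copies of each slot. By (a), Hall's theorem matches all the key copies to copies of adjacent slots. For each matched pair, put weight $1/r$ on one edge joining that key and slot. The resulting edge weights $w\ge0$ have two properties:

* the edges at any slot have total weight at most $1$;
* the edges at any key stored in $B$ have total weight $k-\eta$.

*Mark* the edges of weight greater than $1/2$. Each slot has at most one marked edge.

For $1\le i\le\tau$, let $f_i$ be the edge by which the walk enters $y_i$, and let $a_i=1-w(f_i)\in[0,1]$. Put $a_0=1$, and $a_i=0$ for $i>\tau$. Let $\mu_i$ be the conditional expectation of $a_{i+1}$ given the walk up to time $i$.

Suppose that $i<\tau$ and $y_i\in B$, and let $g$ be the matching edge at $y_i$. Then $w(g)\le a_i$. This is trivial for $i=0$, and otherwise holds because $g$ and $f_i$ are different edges at the same slot. The next edge is uniform among the other $k$ edges of the key in $y_i$, whose total weight is $k-\eta-w(g)$. Therefore
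$$\mu_i=\frac{\eta+w(g)}k\le\frac{\eta+a_i}2. \tag{2}$$
In all other cases $\mu_i\le1$.

Let $E_2$ be the event that $\sum_{i<t}(a_{i+1}-\mu_i)>\eta t$. By Azuma, $\Pr(E_2)\le e^{-\eta^2t/2}$. Suppose that $\tau>t$ and neither $E_1$ nor $E_2$ occurs. Then by (2), the sum $\sigma=a_1+\dots+a_t$ satisfies
$$\sigma\le\eta t+\sum_{i<t}\mu_i\le2\eta t+\frac{\eta t+1+\sigma}2 .$$
So $\sigma\le5\eta t+1\le6\eta t$. An unmarked $f_i$ has $a_i\ge1/2$, so at most $12\eta t$ of $f_1,\dots,f_t$ are unmarked.

**Step 3: few walks mostly use marked edges.** Consider a walk of length $t$ through distinct slots that uses at most $12\eta t$ unmarked edges and whose start is not $t$-crowded. Fix an order on the edges at each slot.

For $i=t,t-1,\dots,1$, write a block of $\deg(y_i)$ bits. The block is all zero if $f_i$ is marked, and otherwise has a single $1$, in the position of $f_i$. The blocks have total length at most $Kt$. Pad with zeros to length $Kt$.

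The slot $y_t$ and this string determine the walk. Indeed, once we know $y_i$, we know the length of the next block. That block identifies $f_i$, because $y_i$ has at most one marked edge. Then $y_{i-1}$ is the slot storing the key of $f_i$. By (1), the number of such walks is at most
$$m\sum_{j\le12\eta t}\binom{Kt}j\le m(3/2)^t .$$
Each has probability $k^{-t}/m\le 2^{-t}/m$.

Finally, by (d), the start is $t$-crowded with probability at most $e^{-t}$. Altogether,
$$\Pr(\tau>t)\le(1-k^{-M})^{\eta t/M-1}+e^{-\eta^2t/2}+(3/4)^t+e^{-t}. \qquad ∎$$

## 4. The non-backtracking insertion

The frozen walk may stop by repeating a slot, in which case the insertion goes on in a changed table. We handle this by freezing the table again. Call a walk in $\Gamma$ a *path* if its slots are distinct, and a *lasso* if its last slot is the first repetition.

**Lemma 3.** *From any slot $y$ there is at most one lasso of length at most $R$. There are at most two paths of length at most $R$ from $y$ to any given slot.*

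*Proof.* Take a subgraph of $\Gamma$ with $v$ slots and $q\le3R$ arcs, and let $S$ be the set of keys stored at the tails of its arcs. Every slot of $N(S)$ is in the subgraph or is the head of one of the other $k|S|-q$ arcs leaving those tails. By (a),
$$k|S|\le|N(S)|\le v+k|S|-q,$$
so $q\le v$.

The union of up to three walks from $y$, each of length at most $R$, is connected. So it has at most one cycle when directions are ignored. Such a multigraph has at most two paths between any two vertices. It also has at most one lasso from $y$: a lasso must take the unique path to the cycle and then go round it in the direction of the arcs. ∎

By a *step* of the insertion we mean an eviction together with the evicted key's choice among its $k$ edges.

**Lemma 4.** *There are a constant $\beta>0$ and an integer $L$ with $R\le L=O(\log m)$ such that the following holds, whatever the hash values of $x^*$. From any state in which the homeless key has chosen its edge, the insertion takes more than $L$ further steps with probability at most $m^{-\beta}$.*

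*Proof.* Divide the rest of the insertion into *rounds*. At the start of a round, let $y_0$ be the slot about to be entered. If $x^*$ is currently stored, call its slot $z$. Freeze the current table with $x^*$ left out, so that it stores a subset of $X$. The insertion follows the frozen walk of this table until time $\tau$, and then one of three things happens.

* The slot $y_\tau$ is really empty, and the insertion ends.
* The walk is a lasso. The round *fails*, and the next round starts at $y_\tau$.
* $y_\tau=z$. The round *fails*, and we include in it the following step, which evicts $x^*$. The next round therefore has no slot $z$.

Call a failure *short* if $\tau\le R$. Put $L_0=\lceil2\gamma^{-1}\log m\rceil$. We bound the probabilities of three events.

*(i) The first $R$ rounds are all short failures.* By Lemma 3, a round is a short lasso with conditional probability $p\le1/2$. Any other short failure is followed by a round with no $z$, which can fail only by a lasso. So two consecutive rounds are both short failures with conditional probability at most $p+(1-p)/2\le3/4$. Event (i) has probability at most $(3/4)^{\lfloor R/2\rfloor}$.

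*(ii) For some $j\le R$, the first $j$ rounds are short failures with more than $4R$ steps in total.* By Lemma 3, at most $1+2k\le k^3$ sequences of choices make a given round a short failure. So for each $j$ there are at most $k^{3R}$ relevant sequences, each of probability at most $k^{-4R}$. Event (ii) has probability at most $Rk^{-R}$.

*(iii) One of the first $R$ rounds has $\tau>L_0$, or fails with $\tau>R$.* Proposition 2 averages over $m$ starting slots. So from any one start, $\Pr(\tau>L_0)\le mAe^{-\gamma L_0}\le A/m$.

Now let $R<t\le L_0$, and condition on the round up to time $t-R$. For the round to fail with $\tau=t$, the next $R$ steps must form a lasso, or a path to one of the at most $t$ slots $z,y_0,\dots,y_{t-R-1}$. By Lemma 3 this has probability at most $(2t+1)k^{-R}$. Event (iii) therefore has probability at most
$$R\big(A/m+L_0(2L_0+1)k^{-R}\big).$$

Since $R=\Theta(\log m)$, the three bounds sum to at most $m^{-\beta}$ for some constant $\beta>0$. If none of the events occurs, the initial short failures take at most $4R$ steps, and the next round ends the insertion within $L_0$ steps. Take $L=4R+L_0$. ∎

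**Proof of the Theorem for the non-backtracking rule.** If $\ell\ge L$, repeated use of Lemma 4 gives
$$\Pr(T>\ell)\le m^{-\beta\lfloor\ell/L\rfloor}\le\exp\Big(-\frac{\beta\log m}{2L}\,\ell\Big).$$

If $\ell<L$, put $t=\min(\ell,R)\ge(R/L)\ell$. The first slot entered by $x^*$ is uniformly random. If $T>t$, the frozen walk from that slot either has $\tau>t$ or is a lasso of length at most $R$. A lasso is a closed chain, so Proposition 2 and (c) give
$$\Pr(T>\ell)\le\Pr(T>t)\le Ae^{-\gamma t}+m^{-1/2}\le Ae^{-\gamma t}+e^{-t}.$$

Both $(\log m)/L$ and $R/L$ are bounded below by positive constants, so the theorem follows. ∎

## 5. Backtracking, and building the table

**Proof of the Theorem for the backtracking rule.** Write $T$ for the non-backtracking time and $T'$ for the backtracking time. After adjusting constants, $\Pr(T\ge j)\le Ce^{-\theta j}$ for all $j\ge0$, with $0<\theta<\log2$.

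The finite sequences of non-backtracking choices form a rooted $d$-regular tree: there are $d$ options for the first choice and $k$ for each later one. (Use dummy choices once the insertion has ended.) Call a node at depth $j$ *alive* if all its $j$ moves cause evictions. A uniformly random node at depth $j$ is alive with probability $\Pr(T\ge j)$.

A key that picks the edge by which it was just stored undoes the previous move, restoring both the table and the homeless key. So the backtracking insertion is a simple random walk on this tree, started at the root and stopped at the first node that is not alive.

Let that walk run forever, and let $H_\ell$ be its depth at time $\ell$. The unstopped walk is independent of the hash values, and given $H_\ell$ its position is uniform at that depth. If $T'\ge\ell$, this position is alive. Each move increases the depth with conditional probability at least $2/3$. Hence
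$$\Pr(T'\ge\ell)\le C\,\mathbb E\,e^{-\theta H_\ell}\le C\Big(\tfrac23e^{-\theta}+\tfrac13e^{\theta}\Big)^{\ell}.$$
The base is less than $1$ because $1<e^\theta<2$. ∎

**Corollary.** *Insert $n=\lfloor cm\rfloor$ keys into an empty table under either rule, with insertion times $T_1,\dots,T_n$. Let $\mathcal A$ be the event, of probability $1-o(1)$, that these keys form a good set. Then:*

1. *$\Pr(T_i>\ell\mid\mathcal A)\le2Ce^{-\theta\ell}$ for all $i$ and $\ell$.*
2. *Whp, $\max_iT_i=O(\log n)$.*
3. *Whp over the hash values $h$, we have $\mathbb E[T_1+\dots+T_n\mid h]=O(n)$.*

*Proof.* On $\mathcal A$, every initial segment of the keys is good. Given any history of the first $i-1$ insertions in which those keys are good, the hash values of the $i$th key are still uniform, so $T_i$ obeys the tail bound. Thus $\Pr(T_i>\ell\text{ and }\mathcal A)\le Ce^{-\theta\ell}$. This gives claim 1 and, by a union bound, claim 2.

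Given any such history, the conditional expectation of $e^{\theta T_i/2}$ is at most a constant $C_1$. By induction, $\mathbb E[\mathbf 1_{\mathcal A}\,e^{\theta\sum_iT_i/2}]\le C_1^n$. By Markov's inequality, whp $\mathbb E[e^{\theta\sum_iT_i/2}\mid h]\le(2C_1)^n$. Jensen's inequality gives claim 3. ∎
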